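\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}

\begin{document}

\title[The complexity of high transitivity]{The complexity of high transitivity and of homogeneous actions on Urysohn spaces}
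\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $2$-generated groups which embed densely in the isometry group of a given countable Urysohn space form a complete analytic set. In particular, highly transitive groups have no Borel characterization, even among finitely generated simple groups. The same holds for groups with a $k$-transitive action, for each $k\geq 2$. We also determine which families of Urysohn spaces occur as the family of all those on which some countable group acts faithfully and homogeneously: they are exactly the analytic families that are invariant under relabelling of distances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A countable group is \emph{highly transitive} if it has a faithful action on $\N$ which is $k$-transitive for every $k$. Equivalently, it is isomorphic to a dense subgroup of the symmetric group $\mathfrak S_\infty$. The list of examples began with free groups (T.P. McDonough \cite{McD}) and now contains all countable acylindrically hyperbolic groups with trivial finite radical (M. Hull and D. Osin \cite{HO}). In some families one knows exactly which groups are highly transitive. This is the case for groups with a faithful minimal action of general type on a tree (P. Fima, F. Le Ma\^itre, S. Moon and Y. Stalder \cite{FLMS}) and for center-free unbounded subgroups of $\mathrm{SL}_2$ over a local field (T. Gelander, Y. Glasner and G. Soifer \cite{GGS}). There are also obstructions. A highly transitive group contains the finitary alternating group or is mixed identity free \cite{HO}, and further restrictions come from dynamics (A. Le Boudec and N. Matte Bon \cite{LM1,LM2}, E. Rybak \cite{Ry}). No general criterion has emerged.

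P. Fima, F. Le Ma\^itre, J. Melleray and S. Moon \cite{FLMM} placed this problem in a metric setting. To each \emph{distance set} $S\subseteq[0,+\infty[$ corresponds a countable Urysohn space $\U_S$ with distances in $S$. One gets a discrete space for $S=\{0,1\}$, the random graph for $S=\{0,1,2\}$, and the rational Urysohn space for $S=\mathbb Q^+$. An isometric action on $\U_S$ is \emph{homogeneous} if each isometry between finite subsets is the restriction of a group element. The class $\HH(\U_S)$ of countable groups with a faithful homogeneous action on $\U_S$ consists of the groups that embed densely in $\Iso(\U_S)$. For $|S|=2$ it is the class of highly transitive groups. Two problems drive \cite{FLMM}.

\begin{question}
Which groups belong to $\HH(\U_S)$? How does the answer depend on $S$?
\end{question}

It is shown in \cite{FLMM} that many groups acting on trees lie in $\HH(\U_S)$ for all bounded $S$, and that the finitary symmetric group lies in $\HH(\U_S)$ only when $|S|=2$. M. Etedadialiabadi, S. Gao, F. Le Ma\^itre and J. Melleray \cite{EGLM} proved that Hall's universal group lies in every class, and that all members of $\HH(\U_S)$ are mixed identity free when $|S|\geq3$. They also classified the groups $\Iso(\U_S)$ up to isomorphism.

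Our first result says that the first problem has no answer simpler than the definition. Let $\GG$ be the compact space of $2$-generated marked groups, that is, of normal subgroups of $\mathbb F_2$. An analytic subset of $\GG$ is \emph{complete} if every analytic subset of $2^\N$ is its preimage under some continuous map. Such a set is not Borel.

\begin{thmi}[{see Cor. \ref{cor:complexity}}]\label{thmi:complexity}
The following subsets of $\GG$ are complete analytic:
\begin{enumerate}
\item the set of highly transitive groups;
\item the set of groups in $\HH(\U_S)$, for any distance set $S$;
\item the set of groups with a faithful $k$-transitive action on $\N$, for any $k\geq2$.
\end{enumerate}
In fact, for every analytic $P\subseteq 2^\N$ there is a continuous map $z\mapsto\Gamma_z$, with values in the infinite simple torsion-free groups with property~{\rm (T)}, such that $\Gamma_z$ belongs to every class $\HH(\U_S)$ if $z\in P$, while $\Gamma_z$ belongs to none of them and has no $2$-transitive action if $z\notin P$.
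\end{thmi}

Any property expressed by quantifiers over group elements and countable conjunctions and disjunctions is Borel. Being i.c.c. and being mixed identity free are examples. So no property of this kind characterizes high transitivity. Moreover, no Borel list of obstructions can come close: every Borel property shared by the highly transitive groups in $\GG$ is also enjoyed by some simple group without any $2$-transitive action. To our knowledge, none of the sets in Theorem \ref{thmi:complexity} was known to be non-Borel. P. Wesolek and J. Williams \cite{WW} proved, by other methods, that elementary amenability is not Borel.

We also solve the second problem. Define the \emph{spectrum} of a countable group $\Gamma$ as the set of all $S$ such that $\Gamma\in\HH(\U_S)$. Call two distance sets \emph{equivalent} if some bijection between them preserves the triangle inequalities in both directions. Spectra are easily seen to be analytic and invariant under equivalence (Section \ref{sec:distance}). There is no other constraint.

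\begin{thmi}[{see Cor. \ref{cor:spectra}}]\label{thmi:spectra}
A family of distance sets is the spectrum of a countable group if and only if it is analytic and invariant under equivalence. The group can then be chosen $2$-generated, simple, torsion-free and with property~{\rm (T)}.
\end{thmi}

For instance, some group lies in $\HH(\U_S)$ exactly when $S$ is bounded, and another exactly when $|S|$ is a prime number. A third is dense in $\Iso(\U_S)$ whenever $|S|\geq 3$, in particular in the automorphism group of the random graph, without being highly transitive. Taking a single equivalence class, we see that the classes attached to inequivalent distance sets are incomparable. This covers the questions on the dependence on $S$ raised in \cite[Sections 1 and 8]{FLMM} and \cite[Section 1]{EGLM}.

Both theorems follow from Theorem \ref{thm:main}, which produces groups whose maximal subgroups are under control. Each group is built as a limit of hyperbolic groups, together with a tree of permutation actions. A node of the tree carries a finite approximation to a homogeneous action, and passing to a child realizes finitely many more partial isometries. Only an infinite branch completes this process. Meanwhile, small cancellation relations ensure that a finitely generated nonabelian subgroup is the whole group unless it has a finite orbit at some node. The main difficulty comes from infinitely generated subgroups, which are too numerous to be treated one at a time. To handle them, we control the periodic points of every element throughout the construction. The actions then vary continuously over a compactification of the tree, and a compactness argument applies.

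Several ingredients are borrowed. Limits of small cancellation quotients of hyperbolic groups go back to M. Gromov and A.Yu. Olshanskii \cite{Ol}, and we rely on A. Minasyan's version \cite{Mi}, which preserves quasiconvex sets. Hull and Osin \cite{HO} build highly transitive actions by enlarging a quasiconvex stabilizer step by step. S. Andr\'e and V. Guirardel \cite{AG} alternate extensions and small cancellation quotients to construct sharply $2$-transitive groups. Our free extensions are close to the globalizations of partial actions in \cite{FLMS}. The translation of triangle inequalities into conditions on products of cosets appears in the work of C. Rosendal \cite{Ro}.

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:moves} describes the two operations that we iterate. In Section \ref{sec:tree} we state the main theorem, deduce Theorems \ref{thmi:complexity} and \ref{thmi:spectra}, and carry out the construction. Section \ref{sec:maximal} analyzes the subgroups of the resulting group.

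\section{Preliminaries}\label{sec:prelim}

We write $A\Subset X$ when $A$ is a finite subset of $X$. If a group acts on $X$, we denote by $\Stab(x)$ the stabilizer of a point and by $\Stab(F)$ the setwise stabilizer of a subset. A point is \textbf{periodic} for an element $a$ if its $\langle a\rangle$-orbit is finite, and $\Per(a)$ is the set of such points. Maximal subgroups are proper by definition.

\subsection{Distance sets and spectra}\label{sec:distance}

A \textbf{distance set} is a countable set $S\subseteq[0,+\infty[$, containing $0$ and some positive number, such that $\min(r+r',\sup S)\in S$ for all $r,r'\in S$. An \textbf{$S$-metric} is a metric with values in $S$. A \textbf{Kat\v etov function} on a finite $S$-metric space $Y$ is a map $f\colon Y\to S\setminus\{0\}$ such that
\[
|f(y)-f(y')|\leq d(y,y')\leq f(y)+f(y')\qquad\text{for all }y,y'\in Y.
\]
A point $x$ of a larger space \textbf{realizes} $f$ if $d(x,y)=f(y)$ for all $y\in Y$. Up to isometry, $\U_S$ is the only nonempty countable $S$-metric space in which all Kat\v etov functions on finite subsets are realized. It contains a copy of each finite $S$-metric space, and its finite partial isometries extend to global ones. We give $\Iso(\U_S)$ the topology of pointwise convergence on the discrete set $\U_S$.

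Two distance sets $S,S'$ are \textbf{equivalent} if there is a bijection $\theta\colon S\setminus\{0\}\to S'\setminus\{0\}$ such that three numbers satisfy the triangle inequalities if and only if their images do. Relabelling the distances by $\theta$ then turns $\U_S$ into $\U_{S'}$, so $\HH(\U_S)=\HH(\U_{S'})$. We will use two known facts.

\begin{proposition}\label{prop:known}
Let $S$ and $S'$ be distance sets.
\begin{enumerate}
\item {\rm\cite[Prop. 8.5]{FLMM}} In a dense subgroup of $\Iso(\U_S)$, the stabilizer of a point is a maximal subgroup.
\item {\rm\cite[Thm. 1.8]{EGLM}} If there is a continuous homomorphism $\Iso(\U_S)\to\Iso(\U_{S'})$ with dense range, then $S$ and $S'$ are equivalent.
\end{enumerate}
\end{proposition}

Let $\DD$ be the Borel set of sequences $s=(s_i)_{i\in\N}$ of positive reals such that $\{0\}\cup\{s_i\colon i\in\N\}$ is a distance set. We write $\U_s$ for the corresponding space, and we identify a family of distance sets with the set of all its enumerations in $\DD$. Thus the \textbf{spectrum} of $\Gamma$ is $\{s\in\DD\colon\Gamma\in\HH(\U_s)\}$.

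The statement $\Gamma\in\HH(\U_s)$ asserts the existence of a metric on $\N$ and of a $\Gamma$-action on $\N$ satisfying Borel conditions. Hence spectra are analytic. For the same reason, so are the three sets in Theorem \ref{thmi:complexity}.

\subsection{Chains and invariant metrics}

Let a group $\Lambda$ act on a set $X$, and let $A\Subset X$. An \textbf{$A$-chain} from $x$ to $y$, of \textbf{type} $((a_1,b_1),\dots,(a_m,b_m))$ where $a_j,b_j\in A$, is a sequence $x=x_0,\dots,x_m=y$ such that $(x_{j-1},x_j)$ lies in the $\Lambda$-orbit of $(a_j,b_j)$ for all $j$. It has $m$ \textbf{steps}, and we allow $m=0$. Given a metric $d$ on $A$, its \textbf{weight} is $\sum_jd(a_j,b_j)$.

\begin{definition}
A metric $d$ on $A$ is \textbf{consistent} in $X$ if, for all $x,y\in A$, every $A$-chain from $x$ to $y$ has weight at least $d(x,y)$.
\end{definition}

The restriction of an invariant metric to a finite set is consistent. The next lemma provides a converse. We say that a metric has \textbf{spread} at most $k$ if the ratio of any two nonzero distances is at most $k$.

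\begin{lemma}\label{lem:path}
Assume $|A|\geq2$, and let $d$ be an $S$-metric on $A$ with diameter $D$ and spread at most $k\in\N$.
\begin{enumerate}
\item To check that $d$ is consistent, it suffices to consider chains with at most $k$ steps.
\item Assume that $d$ is consistent. Let $\hat d(x,y)$ be the minimum of $D$ and of the weights of the $A$-chains from $x$ to $y$ with at most $k$ steps. Then $\hat d$ is an invariant $S$-metric on $X$ which extends $d$ and has spread at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Steps of type $(a,a)$ can be deleted, and every other step weighs at least $D/k$. So a chain of weight less than $D$ reduces to a chain with fewer than $k$ steps. This proves (1). It also shows that the bound on the number of steps does not affect $\hat d$, which therefore satisfies the triangle inequality. We have $D/k\leq\hat d(x,y)\leq D$ when $x\neq y$. A sum of elements of $S$ which is less than $D$ belongs to $S$. Finally, $\hat d$ is clearly invariant and symmetric, and it extends $d$ by consistency.
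\end{proof}

\begin{lemma}\label{lem:neworbits}
Let $d$ be a metric on a finite set $B$, with $B\cap X=A$, whose restriction to $A$ is consistent in $X$. Form the $\Lambda$-set $X^+=X\sqcup(\Lambda\times(B\setminus A))$, and identify $b\in B\setminus A$ with $(1,b)$. Then $d$ is consistent in $X^+$.
\end{lemma}

\begin{proof}
Consider a $B$-chain between two points of $B$. A point of $X^+\setminus X$ can be written as $gb$, with $g\in\Lambda$ and $b\in B$, in only one way. So two steps which meet at such a point use the same $g$, and can be merged without increasing the weight. We may thus assume that all intermediate points lie in $X$. If an endpoint is outside $X$, the adjacent step uses $g=1$, so it joins two points of $B$ and weighs their distance. The remaining steps form an $A$-chain in $X$ between points of $A$. We conclude by consistency in $X$ and the triangle inequality.
\end{proof}

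\subsection{Quasiconvex actions}

In this subsection $\Lambda$ is a torsion-free hyperbolic group with a fixed word metric. We use standard hyperbolic geometry as in \cite{BH}. Recall that the centralizer $C(a)$ of a nontrivial element is cyclic, quasiconvex and malnormal, and that $(a^j)_{j\in\Z}$ is a quasigeodesic. Virtually cyclic subgroups of $\Lambda$ are cyclic. Finite unions and finite products of quasiconvex subsets are quasiconvex.

\begin{definition}
A $\Lambda$-set is \textbf{quasiconvex} if it has finitely many orbits and its point stabilizers are quasiconvex subgroups.
\end{definition}

Let $X$ be a quasiconvex $\Lambda$-set. For $A\Subset X$ and $x\in X$, put
\[
\Lambda_A(x)=\{g\in\Lambda\colon g\inv x\in A\}.
\]
This is a finite union of cosets $\Stab(x)g$, and $\Lambda_A(gx)=g\Lambda_A(x)$. So these sets are quasiconvex, uniformly in $x$. Moreover, the $r$-neighborhood of $\Lambda_A(x)$ is $\Lambda_{A'}(x)$, where $A'$ is the union of the translates of $A$ by the elements of length at most $r$. We get the following property.
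\begin{itemize}
\item[$(*)$] For all $A\Subset X$ and $r\geq0$ there is $B\Subset X$ such that, for every $x\in X$, the $r$-neighborhood of any geodesic with endpoints in $\Lambda_A(x)$ is contained in $\Lambda_B(x)$.
\end{itemize}

\begin{lemma}\label{lem:line}
For every $\lambda\geq1$ there is $B\Subset X$ with the following property. If $w\in\Lambda\setminus\{1\}$ translates a bi-infinite $(\lambda,\lambda)$-quasigeodesic $\ell\subseteq\Lambda$ along itself and $x\in\Per(w)$, then $h\inv x\in B$ for all $h\in\ell$. In particular, every nontrivial element has finitely many periodic points.
\end{lemma}

\begin{proof}
Let $A\Subset X$ meet every orbit. Choose $f\in\Lambda_A(x)$, and $q\geq1$ with $w^qx=x$. Then $w^{qj}f\in\Lambda_A(x)$ for all $j\in\Z$. Fix $h\in\ell$. For $j$ large, a geodesic from $w^{-qj}f$ to $w^{qj}f$ passes within distance $r$ of $h$, where $r$ depends only on $\lambda$ and $\Lambda$. Now apply $(*)$. For the last assertion take $\ell=(w^j)_{j\in\Z}$ and $h=1$.
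\end{proof}

\begin{lemma}\label{lem:aperiodic}
If a noncyclic subgroup $K\leq\Lambda$ has no finite orbit in $X$, then some nontrivial element of $K$ has no periodic point.
\end{lemma}

\begin{proof}
Pick $a\in K\setminus\{1\}$. All $K$-orbits in $X\sqcup\Lambda/C(a)$ are infinite. By Neumann's lemma \cite{Ne}, any finite subset is moved off itself by some element of $K$. So there is $g\in K\setminus C(a)$ with $g\Per(a)\cap\Per(a)=\emptyset$. Then $b=gag\inv$ does not commute with $a$, and $\Per(a)\cap\Per(b)=\emptyset$.

The four fixed points of $a$ and $b$ at infinity are distinct. Hence, for $m$ large, the path through $1$ spelled by $\cdots a^mb^ma^mb^m\cdots$ is a quasigeodesic with constants independent of $m$. Let $B$ be given by Lemma \ref{lem:line} for these constants, and take $m\geq|B|$. If $x$ were periodic for $w=a^mb^m$, then $a^{-j}x$ and $b^jx$ would lie in $B$ for $0\leq j\leq m$. So $x$ would be periodic for both $a$ and $b$, which is impossible.
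\end{proof}

\section{Extensions and quotients of quasiconvex actions}\label{sec:moves}

Throughout this section, $\Lambda$ is a torsion-free hyperbolic group and $X$ is a quasiconvex $\Lambda$-set. A \textbf{morphism} $(\Lambda,X)\to(\Lambda',X')$ is a homomorphism together with an equivariant map. We denote both by a prime. Here is what our morphisms will have to preserve.

\begin{definition}\label{def:protect}
Let $A\Subset X$, $E\Subset\Lambda\setminus\{1\}$ and $k\in\N$. A morphism \textbf{protects} $(A,E,k)$ if the following hold.
\begin{enumerate}
\item[(P1)] It is injective on $A$. For $x,y\in A$, every $A'$-chain from $x'$ to $y'$ with at most $k$ steps has the same type as some $A$-chain from $x$ to $y$.
\item[(P2)] If $x,y\in A$ and $\Stab(x)\cap\Stab(y)=\{1\}$, then $\Stab(x')\cap\Stab(y')=\{1\}$.
\item[(P3)] If $a\in E$, then $a'\neq1$ and $\Per(a')$ is the image of $\Per(a)$.
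\end{enumerate}
\end{definition}

Such a morphism also protects all smaller triples. By Lemma \ref{lem:path}, it preserves the consistency of any metric of spread at most $k$ on a subset of $A$.

\subsection{Free extensions}

Let $(\varphi_i)_{i\in I}$ be a finite family of bijections between finite, possibly empty, subsets of $X$. Let $\tilde\Lambda$ be the free product of $\Lambda$ with the free group on letters $t_i$, $i\in I$. It is torsion-free and hyperbolic. The induced set $\tilde\Lambda\times_\Lambda X$ is a disjoint union of copies $gX$ of $X$, indexed by the cosets $g\Lambda$. The \textbf{free extension} $\tilde X$ is its quotient by the identifications
\[
gt_ix=g\varphi_i(x)\qquad(g\in\tilde\Lambda,\ i\in I,\ x\in\dom\varphi_i).
\]

\begin{proposition}\label{prop:free}
The $\tilde\Lambda$-set $\tilde X$ is quasiconvex, $X$ embeds in it, and $t_i$ extends $\varphi_i$. Moreover, the following hold.
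\begin{enumerate}
\item Every $a\in\Lambda\setminus\{1\}$ has the same periodic points in $\tilde X$ as in $X$.
\item If $\varphi_i$ is empty, then $\Stab(x)\cap\Stab(t_ix)=\{1\}$ for all $x\in X$.
\item If all the $\varphi_i$ are isometries for some invariant metric on $X$, then the restriction of this metric to any $B\Subset X$ is consistent in $\tilde X$.
\item If all the $\varphi_i$ are empty, the inclusion $(\Lambda,X)\to(\tilde\Lambda,\tilde X)$ protects every triple.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cT$ be the Bass--Serre tree, with vertices $g\Lambda$ and edges $\{g\Lambda,gt_i\Lambda\}$. Its edge stabilizers are trivial. The set $\tilde X$ is obtained by gluing the two copies of $X$ at the ends of each edge along a partial bijection. Since $\cT$ is a tree, each copy embeds, we have
\[
gX\cap gt_iX=g\rng\varphi_i=gt_i\dom\varphi_i,
\]
and the vertices whose copy contains a given point $x$ form a subtree $\cT(x)$.

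Every orbit meets $X$, so for quasiconvexity we may fix $x\in X$. Let $A$ consist of $x$ and of the domains and ranges of the $\varphi_i$. Add the $t_i$ to the generators of $\Lambda$, and consider a geodesic from $1$ to an element $g\in\Stab(x)$. It projects onto the segment of $\cT$ from $\Lambda$ to $g\Lambda$, which lies in $\cT(x)$. So $h\inv x\in A$ whenever $h$ is an endpoint of the geodesic or of one of its $t_i$-edges. Between these points the path is a translate of a geodesic of $\Lambda$. By $(*)$, all its vertices $h$ satisfy $h\inv x\in B$, for some $B\Subset X$ independent of $g$. They therefore lie in a fixed finite union of cosets $\Stab(x)f$, and $\Stab(x)$ is quasiconvex.

(1) If $a^qx=x$ with $q\geq1$, then $a^q$ preserves $\cT(x)$. This subtree must contain the unique vertex fixed by $a^q$, so $x\in X$.

(2) The copies $X$ and $t_iX$ are disjoint. So the subtrees $\cT(x)$ and $\cT(t_ix)$ are disjoint, and are joined by the edge $\{\Lambda,t_i\Lambda\}$. An element which preserves both subtrees fixes this edge.

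(3) Transport the metric to every copy. Adjacent copies then agree on their intersection. Each step of a $B$-chain between two points of $B$ lies in some copy, where its length equals its weight. After inserting steps of length zero, we may assume that successive steps lie in equal or adjacent copies, and that the first and last steps lie in $X$. If another copy is used, take a maximal run of steps in a copy as far as possible from $X$. This run starts and ends in the adjacent copy closer to $X$, so it can be replaced by a single step in that copy without increasing the length. After finitely many replacements all steps lie in $X$, and the triangle inequality applies.

(4) In this case $gX$ meets $X$ only if $g\in\Lambda$. So chains that start in $X$ stay in $X$ and use only elements of $\Lambda$, and the points of $X$ keep their stabilizers. Condition (P3) follows from (1).
\end{proof}

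\subsection{Small cancellation quotients}

We use the following special case of Minasyan's theorem. The original statement requires $K$ to be a $\Lambda$-subgroup in the sense of Olshanskii. In a torsion-free hyperbolic group, every noncyclic subgroup has this property \cite[Thm. 1]{Ol}.

\begin{theorem}[{\cite[Thm. 1]{Mi}}]\label{thm:minasyan}
Let $K\leq\Lambda$ be noncyclic. Let $Q\subseteq\Lambda$ be a quasiconvex subset such that $K\not\subseteq F_1Q\inv QF_2$ for all $F_1,F_2\Subset\Lambda$. Then there is an epimorphism from $\Lambda$ onto a noncyclic torsion-free hyperbolic group $\Lambda'$ such that:
\begin{enumerate}
\item[(a)] $K$ maps onto $\Lambda'$;
\item[(b)] it is injective on $Q$, and quasiconvex sets contained in $Q$ have quasiconvex images;
\item[(c)] two elements of $Q$ whose images are conjugate are conjugate in $\Lambda$;
\item[(d)] for $a\in Q$, the centralizer of $a'$ is the image of the centralizer of $a$.
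\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:quotient}
Let $K\leq\Lambda$ be a noncyclic subgroup with no finite orbit in $X$, and fix a triple $(A,E,k)$. There is a normal subgroup $L$ such that $\Lambda'=\Lambda/L$ is torsion-free hyperbolic, $K$ maps onto $\Lambda'$, the $\Lambda'$-set $X'=L\backslash X$ is quasiconvex, and the quotient morphism protects $(A,E,k)$.
\end{proposition}

\begin{proof}
We may assume that $A$ meets every orbit and that $E\neq\emptyset$. Let $X^*$ be the disjoint union of $X$ and of the sets $\Lambda/C(a)$ for $a\in E$. Let $A^*$ consist of $A$ and of the points $C(a)\in\Lambda/C(a)$. Then $X^*$ is quasiconvex and contains no finite $K$-orbit. For $u,v\in X^*$ and $Y\Subset X^*$, set
\[
\Lambda(u,v)=\{g\in\Lambda\colon gv=u\},\qquad R(Y)=\bigcup_{u,v\in Y}\Lambda(u,v).
\]
The set $R(A^*)$ is symmetric and is a finite union of cosets of quasiconvex subgroups. It contains $\Stab(x)$ for $x\in A$ and $C(a)$ for $a\in E$. So $Q=R(A^*)^{k+1}$ is quasiconvex and contains these subgroups too.

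Let us check the hypothesis of Theorem \ref{thm:minasyan}. Any set $F_1Q\inv QF_2$ is contained in $R(Y)^N$, with $N=2k+4$, for some $Y\Subset X^*$. By Lemma \ref{lem:aperiodic}, some $w\in K\setminus\{1\}$ has no periodic point in $X^*$. Suppose that $w^m\in R(Y)^N$. Then $1$ and $w^m$ are joined by $N$ consecutive geodesics, the $i$-th of which has both endpoints in $\Lambda_Y(x_i)$ for some $x_i\in X^*$. The elements $w^j$, $0\leq j\leq m$, lie within a distance independent of $m$ of these geodesics. By $(*)$ there is $B\Subset X^*$, independent of $m$, such that each of these $w^j$ lies in some $\Lambda_B(x_i)$. If $m\geq N|B|$, then for some $i$ we have $w^{-j}x_i\in B$ for more than $|B|$ values of $j$. This makes $x_i$ periodic, a contradiction. Hence $K\not\subseteq R(Y)^N$.

Let $L$ be the kernel of the epimorphism given by Theorem \ref{thm:minasyan}. For $u,v\in X$, the set $\Lambda'(u',v')$ is the image of $\Lambda(u,v)$. In particular $\Stab(x')$ is the image of $\Stab(x)$, so $X'$ is quasiconvex by (b).

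(P1) A chain of type $((a_1,b_1),\dots,(a_m,b_m))$ from $x$ to $y$ is given by elements $g_j$ with $g_1a_1=x$, $g_jb_j=g_{j+1}a_{j+1}$ and $g_mb_m=y$. Considering the product $g_1(g_1\inv g_2)\cdots(g_{m-1}\inv g_m)g_m\inv$, we see that such a chain exists if and only if
\[
1\in\Lambda(x,a_1)\,\Lambda(b_1,a_2)\cdots\Lambda(b_m,y).
\]
The same holds in the quotient. If $m\leq k$ and $x,y\in A$, this product is contained in $Q$. By injectivity on $Q$, it contains $1$ as soon as its image does. The case $m=0$, where the product is $\Lambda(x,y)$, gives injectivity on $A$.

(P2) An element fixing $x'$ and $y'$ has a preimage in $\Stab(x)$ and a preimage in $\Stab(y)$. Both lie in $Q$, so they are equal, hence trivial.

(P3) We have $a'\neq1$ by (b), and periodic points of $a$ map to periodic points of $a'$. Conversely, suppose that $(a')^q$ fixes $g'x'$, where $q\geq1$, $g\in\Lambda$ and $x\in A$. Then $(g\inv a^qg)'=h'$ for some $h\in\Stab(x)$. Both $a^q$ and $h$ lie in $Q$, so (c) gives $f\in\Lambda$ with $h=f\inv a^qf$. The element $(gf\inv)'$ commutes with $(a')^q$. By (d) we get $g'=(cf)'$ for some $c$ commuting with $a^q$. The point $cfx$ is fixed by $a^q$ and maps to $g'x'$.
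\end{proof}

\section{A tree of actions}\label{sec:tree}

For $\cA\subseteq2^\N\times\DD$ and $z\in2^\N$, let $\cA_z=\{s\in\DD\colon(z,s)\in\cA\}$. This section and the next are devoted to the following result.

\begin{theorem}\label{thm:main}
Let $\cA\subseteq2^\N\times\DD$ be analytic. There is a continuous map $z\mapsto\Gamma_z$ from $2^\N$ to $\GG$ such that the following hold for every $z$.
\begin{enumerate}
\item The group $\Gamma_z$ is infinite, simple and torsion-free, and has property~{\rm (T)}.
\item For every $s\in\cA_z$ we have $\Gamma_z\in\HH(\U_s)$.
\item Let $K$ be a maximal subgroup of $\Gamma_z$. Then either $K\cap gKg\inv=\{1\}$ for some $g\in\Gamma_z$, or $K$ is the stabilizer of a nonempty finite set for a faithful homogeneous action of $\Gamma_z$ on $\U_s$, for some $s\in\cA_z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:spectra}
The spectrum of $\Gamma_z$ consists of the distance sets which are equivalent to a member of $\cA_z$. Consequently, Theorem \ref{thmi:spectra} holds.
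\end{corollary}

\begin{proof}
One inclusion is given by (2). For the other, suppose that $\Gamma_z$ acts faithfully and homogeneously on $\U_S$. The stabilizer $K$ of a point is maximal by Proposition \ref{prop:known}. Any two points are fixed by a nontrivial open subgroup of $\Iso(\U_S)$, hence by a nontrivial element of $\Gamma_z$. So the second case of (3) occurs, and $K=\Stab(F)$ for some $s\in\cA_z$ and $F\Subset\U_s$.

This identifies $\U_S$, as a $\Gamma_z$-set, with the orbit of $F$. By density, the orbits of $F$ under $\Gamma_z$ and under $\Iso(\U_s)$ coincide. We thus get a continuous action of $\Iso(\U_s)$ on the set $\U_S$ which extends that of $\Gamma_z$. It is isometric because $\Gamma_z$ is dense in $\Iso(\U_s)$. The resulting homomorphism $\Iso(\U_s)\to\Iso(\U_S)$ has dense range, so Proposition \ref{prop:known} shows that $S$ is equivalent to $s$.

To realize an invariant analytic set $\mathcal S\subseteq\DD$ as a spectrum, take $\cA=2^\N\times\mathcal S$. The converse was noted in Section \ref{sec:distance}.
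\end{proof}

\begin{corollary}\label{cor:complexity}
If $\cA_z$ is empty, then $\Gamma_z$ has no $2$-transitive action on a set with at least two points. Consequently, Theorem \ref{thmi:complexity} holds.
\end{corollary}

\begin{proof}
In such an action, point stabilizers would be maximal. By (3), two distinct points would have trivially intersecting stabilizers. An element exchanging them would have order $2$, but $\Gamma_z$ is torsion-free.

Given an analytic set $P\subseteq 2^\N$, take $\cA=P\times\DD$. If $z\in P$, then $\Gamma_z$ lies in every class $\HH(\U_S)$, and in particular is highly transitive. If $z\notin P$, then $\Gamma_z$ has empty spectrum and no $2$-transitive action. So $P$ is the preimage of each of the analytic sets in Theorem \ref{thmi:complexity}.
\end{proof}

\subsection{Parameters}

The set $\cA$ is the image of a Polish space $Z$ under a continuous map $p\mapsto(z(p),s(p))$. Let $S_p$ be the distance set enumerated by $s(p)$. Countably many Borel sets can be made clopen by passing to a finer zero-dimensional Polish topology \cite[Section 13.A]{Ke}. So we may assume that $Z$ is zero-dimensional, and that every finite $\Z$-linear combination of the functions $s_i(p)$ has locally constant sign (positive, zero or negative). Fix a complete compatible metric on $Z$.

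Call a real function on an open subset of $Z$ \textbf{tame} if it locally coincides with such a linear combination. Tame functions have locally constant sign. They are stable under sums, differences, minima and maxima. A family of metrics $(d_p)$ on a finite set is \textbf{tame} if each function $p\mapsto d_p(a,b)$ is tame.

\begin{lemma}\label{lem:partition}
Let $V\subseteq Z$ be clopen and let $m\geq1$. Let $(d_p)_{p\in V}$ be a tame family of $S_p$-metrics on a finite set $A$. Then $V$ has a countable partition into nonempty clopen sets $V'$ of diameter at most $2^{-m}$, on each of which $z(p)_{\restriction m}$ is constant, with the following property. For each piece $V'$ there are a finite set $B\supseteq A$, a set $\Phi$, an integer $k$, and a tame family of $S_p$-metrics $(d_p)_{p\in V'}$ on $B$ extending the given ones, such that for all $p\in V'$:
\begin{enumerate}
\item $\Phi$ is the set of all partial isometries of $(A,d_p)$, including the empty one;
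\item every Kat\v etov function on a subset of $(A,d_p)$ with values in $\{s_0(p),\dots,s_m(p)\}$ is realized in $(B,d_p)$;
\item $(B,d_p)$ has spread at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single parameter $p$, we find $B$ inside $\U_{S_p}$ and read off $\Phi$ and $k$. Write each nonzero distance involving a point of $B\setminus A$ as some $s_i(p)$, and use the same index $i$ for nearby parameters. The triangle inequalities and conditions (1)--(3) are decided by the signs of finitely many tame functions, so they hold on a neighborhood of $p$. Since $Z$ is zero-dimensional and second countable, these neighborhoods can be refined to a partition as required.
\end{proof}

\subsection{The construction}

Let $\Lambda_0$ be a noncyclic $2$-generated torsion-free hyperbolic group with property (T). One is obtained by applying Theorem \ref{thm:minasyan}, with $Q=\{1\}$, to a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$ and a subgroup generated by two noncommuting elements. Let $a_0\neq 1$ be the commutator of the two generators. We fix:
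\begin{itemize}
\item finite sets $W_0\subseteq W_1\subseteq\cdots$ with union $\Lambda_0$, such that $1,a_0\in W_0$;
\item a list $K_1,K_2,\dots$ of all finitely generated subgroups of $\Lambda_0$;
\item a list $\mu_0=\emptyset,\mu_1,\dots$ of all finite sequences of natural numbers, without repetition, in which each sequence comes after its proper initial segments. The length $|\mu_n|$ is then at most $n$.
\end{itemize}
Elements and subsets keep their names when they are pushed forward by a morphism.

Fix $z\in2^\N$. After step $n$ we will have a torsion-free hyperbolic quotient $\Lambda_n$ of $\Lambda_0$, a finite tree $T_n\subseteq\{\mu_0,\dots,\mu_n\}$, and a quasiconvex $\Lambda_n$-set $X_{\nu,n}$ for each node $\nu\in T_n$. When $\mu$ is a child of $\nu$, there will be an equivariant map $X_{\nu,n}\to X_{\mu,n}$. Each node $\nu$ also carries data which never change after its creation: a clopen set $V_\nu\subseteq Z$, an integer $k_\nu$, a finite set $A_\nu\subseteq X_{\nu,n}$, and a tame family $(d_p)_{p\in V_\nu}$ of $S_p$-metrics on $A_\nu$. We maintain the following conditions.
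\begin{enumerate}
\item[(I1)] The element $a_0$ is nontrivial in $\Lambda_n$ and has no periodic point in any $X_{\nu,n}$.
\item[(I2)] For $p\in V_\nu$, the metric $d_p$ on $A_\nu$ is consistent in $X_{\nu,n}$ and has spread at most $k_\nu$.
\item[(I3)] Each orbit of $X_{\nu,n}$ contains two distinct points of $A_\nu$ whose stabilizers intersect trivially.
\item[(I4)] If $\mu$ is a child of $\nu$, then $V_\mu\subseteq V_\nu$, and for $p\in V_\mu$ the map $X_{\nu,n}\to X_{\mu,n}$ embeds $(A_\nu,d_p)$ isometrically into $(A_\mu,d_p)$.
\end{enumerate}

As soon as a node $\nu$ has been created, we apply Lemma \ref{lem:partition} to $V_\nu$ and $A_\nu$, with $m=|\nu|+1$. We index the pieces by distinct one-term extensions $\mu$ of $\nu$. The piece indexed by $\mu$ is called $V_\mu$, and its data are called $B_\mu$, $\Phi_\mu$, $k_\mu$. Such a sequence $\mu$ is \textbf{eligible} if $z(p)$ and $z$ have the same first $|\mu|$ terms for $p\in V_\mu$.

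\smallskip
\noindent\textbf{Step $0$.} Let $T_0=\{\emptyset\}$, $V_\emptyset=Z$, and $X_{\emptyset,0}=\Lambda_0$ with the left translation action. Let $A_\emptyset=\{1,a_0\}$, $d_p(1,a_0)=s_0(p)$ and $k_\emptyset=1$.

\smallskip
\noindent\textbf{Step $n\geq1$.} This step has two parts, and each may call on Proposition \ref{prop:quotient}. We always apply that proposition to the disjoint union of the sets attached to the existing nodes. The triple we protect consists of the disjoint union of the sets $W_nA_\nu$, the set of nontrivial elements in the image of $W_n$, and the largest $k_\nu$. The maps between nodes pass to the quotient, and (I1)--(I4) are preserved.

\smallskip
\emph{First part: creating a node.} Let $\mu=\mu_n$. If $\mu$ is not eligible, which includes the case where $V_\mu$ is undefined, we skip this part. Otherwise, let $\nu\in T_{n-1}$ be its parent, and put
\[
X^+=X_{\nu,n-1}\sqcup\bigl(\Lambda_{n-1}\times(B_\mu\setminus A_\nu)\bigr).
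\]
This is a quasiconvex $\Lambda_{n-1}$-set, and $B_\mu$ meets all its orbits. Let $\tilde\Lambda$ be the free product of $\Lambda_{n-1}$ with the free group on letters $t_\varphi$, $\varphi\in\Phi_\mu$. We attach to the new node $\mu$ the free extension $\tilde X$ of $X^+$ along the family $\Phi_\mu$. At each old node we replace the given set by the induced $\tilde\Lambda$-set, which protects every triple by Proposition \ref{prop:free}(4). The maps between old nodes, and the inclusion of $X_{\nu,n-1}$ in $\tilde X$, extend equivariantly to the induced sets.

Let $p\in V_\mu$. By (I2) and Lemma \ref{lem:neworbits}, the metric $d_p$ on $B_\mu$ is consistent in $X^+$. By Lemma \ref{lem:path} it extends to an invariant metric on $X^+$, for which the members of $\Phi_\mu$ are isometries. So it is consistent in $\tilde X$ by Proposition \ref{prop:free}(3), and Lemma \ref{lem:path} gives an invariant extension $\hat d_p$ to $\tilde X$. Define
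\begin{equation}\label{eq:Amu}
A_\mu=W_nB_\mu\cup t_\emptyset B_\mu\subseteq\tilde X,
\end{equation}
and let $d_p$ be the restriction of $\hat d_p$ to $A_\mu$. It is a consistent $S_p$-metric of spread at most $k_\mu$. This family is tame, since the set of types of $B_\mu$-chains with at most $k_\mu$ steps between two given points is finite and does not depend on $p$. Thus (I2) and (I4) hold at $\mu$. Conditions (I1) and (I3) follow from parts (1) and (2) of Proposition \ref{prop:free}.

By (I1), the subgroup $\Lambda_{n-1}\leq\tilde\Lambda$ is noncyclic and has no finite orbit at any node. We apply Proposition \ref{prop:quotient} with $K=\Lambda_{n-1}$. The resulting group is again a quotient of $\Lambda_0$.

\smallskip
\emph{Second part: enlarging a subgroup.} If the image of $K_n$ in the current group is noncyclic and has no finite orbit at any existing node, we apply Proposition \ref{prop:quotient} to this subgroup. Otherwise we do nothing. This ends step $n$.

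\smallskip
Since $|\mu_n|\leq n$, step $n$ involves only the first $n$ terms of $z$. We make all our choices by induction on finite binary strings, so that the outcome of step $n$ depends only on $z_{\restriction n}$.

Let $\Gamma=\Gamma_z$ be the direct limit of the groups $\Lambda_n$, marked by the two generators of $\Lambda_0$. It is torsion-free, it has property (T), and it is nonabelian because $a_0$ survives. By (P3), an element of $W_n$ is trivial in $\Gamma_z$ if and only if it is trivial in $\Lambda_n$. Hence $z\mapsto\Gamma_z$ is continuous.

\subsection{The limit actions}

Let $T=\bigcup_nT_n$, and for $\nu\in T$ let $X_\nu$ be the direct limit of the sets $X_{\nu,n}$. This is a $\Gamma$-set. By (P1), $A_\nu$ embeds in it, and $X_\nu=\bigcup_nW_nA_\nu$ since $A_\nu$ meets every orbit. If $\xi$ is an infinite branch of $T$, let $X_\xi$ be the direct limit of the sets $X_\nu$ along $\xi$.

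Denote by $\widehat T$ the set of all nodes and infinite branches of $T$. For $\xi\in\widehat T$, let $\xi_n$ be the longest initial segment of $\xi$ which lies in $T_n$. The map $\xi\mapsto(\xi_n)_n$ identifies $\widehat T$ with an inverse limit of the finite sets $T_n$, and thus makes $\widehat T$ a compact space. The next lemma says that $X_\xi$ depends continuously on $\xi$.

\begin{lemma}\label{lem:stable}
Let $\xi\in\widehat T$ and $n\in\N$.
\begin{enumerate}
\item The map $X_{\xi_n}\to X_\xi$ is injective on $W_nA_{\xi_n}$.
\item If $a\in W_n$ is nontrivial in $\Gamma$, it has finitely many periodic points in $X_{\xi_n}$, and their images are all its periodic points in $X_\xi$.
\item The element $a_0$ has no periodic point in $X_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A periodic point in a direct limit comes from a periodic point in one of its terms. With (I1), this gives (3). With (P3), it shows that the periodic points of $a$ in $X_{\xi_n}$ come from those in $X_{\xi_n,n}$, which are finite in number by Lemma \ref{lem:line}.

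The initial segments of $\xi$ beyond $\xi_n$ are created after step $n$. By (I4), it therefore suffices to prove the remaining assertions for the map $X_\nu\to X_\mu$, where $\mu$ is a child of $\nu$ created at a step $m>n$. At that step $X_{\nu,m-1}$ embeds in $\tilde X$, and $W_nA_\nu$ is sent into $A_\mu$ by \eqref{eq:Amu}. All later maps are injective on $A_\mu$, which proves (1). By (P3), every periodic point of $a$ in $X_\mu$ comes from a periodic point in $\tilde X$. By Proposition \ref{prop:free}(1) the latter lies in $X^+$. It then lies in $X_{\nu,m-1}$, since the other orbits of $X^+$ are free. This proves (2).
\end{proof}

\begin{lemma}\label{lem:branch}
For each infinite branch $\xi$ of $T$ there are $s\in\cA_z$ and a metric on $X_\xi$ such that $X_\xi$ is isometric to $\U_s$ and the action of $\Gamma$ is faithful and homogeneous. Every $s\in\cA_z$ arises from some branch in this way.
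\end{lemma}

\begin{proof}
The sets $V_\nu$ along $\xi$ are closed, nonempty and nested, and their diameters tend to $0$. So they have a unique common point $p$. By eligibility $z(p)=z$, hence $s(p)\in\cA_z$. Conversely, let $p\in Z$ satisfy $z(p)=z$. If $\nu\in T$ and $p\in V_\nu$, then the piece of $V_\nu$ which contains $p$ is indexed by an eligible sequence. That sequence comes after $\nu$ in our list, so it becomes a node. Thus $p$ arises from a branch.

By \eqref{eq:Amu} and Lemma \ref{lem:stable}(1), $X_\xi$ is the increasing union of the sets $A_\nu$ along $\xi$. By (I4), the metrics $d_p$ combine into an $S_p$-metric on $X_\xi$. Let $x,y\in X_\xi$ and $g\in\Gamma$. For some $\mu$ along $\xi$ and some $n$, the pairs $(x,y)$ and $(gx,gy)$ are represented by pairs of points of $A_\mu$ that lie in the same $\Lambda_n$-orbit in $X_{\mu,n}$. Consistency, applied to one-step chains, gives $d_p(gx,gy)=d_p(x,y)$. So $\Gamma$ acts by isometries.

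A Kat\v etov function on a finite subset of $X_\xi$ is realized in $B_\mu$ for all long enough nodes $\mu$ of $\xi$. Hence $X_\xi$ is isometric to $\U_{s(p)}$. Likewise, an isometry $\varphi$ between finite subsets belongs to $\Phi_\mu$ for all long enough $\mu$, and the image of $t_\varphi$ in $\Gamma$ extends it. Finally, the action is faithful because nontrivial elements have finitely many periodic points.
\end{proof}

This proves part (2) of Theorem \ref{thm:main}.

\section{Subgroups of the limit group}\label{sec:maximal}

We keep the notation of the previous section. It remains to show that $\Gamma$ is simple and to describe its maximal subgroups. Both will follow from the next result.

\begin{proposition}\label{prop:elliptic}
Every proper nonabelian subgroup $K$ of $\Gamma$ preserves a nonempty finite subset of $X_\xi$, for some $\xi\in\widehat T$.
\end{proposition}

\begin{proof}
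Assume first that $K$ is finitely generated, so that it is the image of some $K_n$. During step $n$ the image of $K_n$ is noncyclic. If it had no finite orbit at any node, the second part of that step would force $K=\Gamma$. So it has a finite orbit at some node $\nu$, whose image in $X_\nu$ is a finite $K$-orbit.

In general, fix noncommuting elements $a,b\in K$, and let $m$ be such that $a$ lies in the image of $W_m$. Let $\Omega$ be the set of pairs $(\xi,F)$, where $\xi\in\widehat T$ and $F$ is a nonempty set of periodic points of $a$ in $X_{\xi_m}$. By Lemma \ref{lem:stable}(2), there are finitely many possibilities for $(\xi_m,F)$. So $\Omega$ is a finite disjoint union of clopen subsets of $\widehat T$, hence a compact space. For $g\in K$, define
\[
\Omega_g=\{(\xi,F)\in\Omega\colon F\text{ and }gF\text{ have the same image in }X_\xi\}.
\]

Each $\Omega_g$ is closed. Indeed, choose $n\geq m$ such that $F\cup gF\subseteq W_nA_{\xi_m}$ for all $(\xi,F)\in\Omega$. The images of $F$ and $gF$ in $X_{\xi_n}$ lie in $W_nA_{\xi_n}$. By Lemma \ref{lem:stable}(1), they agree in $X_\xi$ if and only if they agree in $X_{\xi_n}$. So membership in $\Omega_g$ depends only on $\xi_n$ and $F$.

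These sets have the finite intersection property. Given $g_1,\dots,g_r\in K$, the subgroup $\langle a,b,g_1,\dots,g_r\rangle$ is proper, nonabelian and finitely generated. It therefore has a finite orbit in some $X_\nu$. This orbit consists of periodic points of $a$, so by Lemma \ref{lem:stable}(2) it is the image of a set $F$ with $(\nu,F)\in\Omega$. Then $(\nu,F)$ belongs to every $\Omega_{g_i}$.

By compactness, some pair $(\xi,F)$ belongs to $\Omega_g$ for all $g\in K$. The image of $F$ in $X_\xi$ is $K$-invariant.
\end{proof}

\begin{lemma}\label{lem:simple}
The group $\Gamma$ is simple.
\end{lemma}

\begin{proof}
Let $N$ be a proper normal subgroup, and suppose that it contains an element $a\neq1$.

If $N$ is abelian, then $a$ commutes with its conjugates by the two generators. These relations already hold in some $\Lambda_n$, where $C(a)$ is cyclic and malnormal. So both generators of $\Lambda_n$ lie in $C(a)$, which contradicts $a_0\neq1$.

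If $N$ is nonabelian, Proposition \ref{prop:elliptic} gives $\xi\in\widehat T$ such that the union of the finite $N$-orbits in $X_\xi$ is nonempty. This union is $\Gamma$-invariant since $N$ is normal, and it is finite since it is contained in $\Per(a)$. Its points are then periodic for $a_0$, contradicting Lemma \ref{lem:stable}(3).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Only part (3) remains. Let $K$ be a maximal subgroup of $\Gamma$.

Assume that $K$ is abelian. As $\Gamma$ is simple and nonabelian, $K$ is not normal, so it has a conjugate $gKg\inv\neq K$. These two maximal subgroups generate $\Gamma$. Their intersection is therefore central, hence trivial.

Assume now that $K$ is nonabelian. By Proposition \ref{prop:elliptic}, it preserves a nonempty finite set $F\subseteq X_\xi$ for some $\xi\in\widehat T$. The element $a_0$ does not preserve $F$, so $K=\Stab(F)$ by maximality. If $\xi$ is an infinite branch, Lemma \ref{lem:branch} puts us in the second case of (3).

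Suppose finally that $\xi$ is a node. By (I3), each orbit of $X_\xi$ contains two points of $A_\xi$ whose stabilizers intersect trivially in $\Lambda_n$ for all large $n$. The same then holds in $\Gamma$. So, given $x\in F$, there is $g\in\Gamma$ with $\Stab(x)\cap\Stab(gx)=\{1\}$. The group $K\cap gKg\inv$ preserves the finite sets $F$ and $gF$, so it has a subgroup of finite index which fixes $x$ and $gx$. It is therefore finite, and thus trivial because $\Gamma$ is torsion-free.
\end{proof}

The groups $\Gamma_z$ are not finitely presented, since otherwise they would be infinite, simple and hyperbolic. Our method thus leaves the following problem open.

\begin{question}
Is the set of finite presentations of highly transitive groups a $\Sigma^1_1$-complete set of integers?
\end{question}

\end{document}
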